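\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Edwards curves and quadratic reciprocity]{Arithmetic progressions on Edwards curves via quadratic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorems of Gonz\'alez--Jim\'enez on arithmetic progressions on the Edwards curves $E_d: x^2+y^2=1+dx^2y^2$. The original proof determines the rational points of eight curves of genus five by computer, using elliptic curve Chabauty over quadratic fields. We replace this step by a $2$-descent over $\Q$ and a Jacobi symbol. Every calculation can be checked by hand.
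\end{abstract}

\maketitle

\section{Introduction}

For a rational number $d\ne0,1$, consider the Edwards curve
$$E_d:\ x^2+y^2=1+dx^2y^2 .$$
An arithmetic progression \emph{lies on} $E_d$ if each of its terms is the $x$-coordinate of a rational point. Moody \cite{Moody} found infinitely many $d$ for which $0,\pm1,\dots,\pm4$ lies on $E_d$, and asked whether $\pm5$ can be added. Gonz\'alez--Jim\'enez \cite{GJ} showed that it cannot, as part of the three theorems below. Our purpose is to give a simpler proof of all three.

Given $m\ge1$ and $a,q\in\Q$ with $q>0$, write $\AP_m(a,q)$ for the set of $d\in\Q\smallsetminus\{0,1\}$ such that $a,a+q,\dots,a+(m-1)q$ lies on $E_d$. When $a=-(m-1)q/2$ the progression is symmetric about $0$. The set is then written $\mathcal S_c\AP_m(q)$ for odd $m$, and $\mathcal S_{nc}\AP_m(q)$ for even $m$.

Only the absolute values of the terms matter. A progression in which two terms, possibly equal, add up to $0$ therefore imposes the same conditions as a symmetric one. We call all other progressions \emph{non-symmetric}.

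\begin{theorem}[Non-symmetric case]\label{NS}
For non-symmetric progressions the following hold.
\begin{itemize}
\item[(i)] For $m\le3$, the set $\AP_m(a,q)$ is infinite for all but finitely many pairs $(a,q)$.
\item[(ii)] The set $\AP_4(a,q)$ is infinite exactly when one of the four terms is $\pm1$.
\item[(iii)] For $m\ge5$, the set $\AP_m(a,q)$ is finite.
\end{itemize}
\end{theorem}

\begin{theorem}[Central symmetric case]\label{CS}
Let $m$ be odd.
\begin{itemize}
\item[(i)] For $m\le7$, the set $\mathcal S_c\AP_m(q)$ is infinite.
\item[(ii)] The set $\mathcal S_c\AP_9(q)$ is infinite exactly when $q\in\{1,\frac12,\frac13,\frac14\}$.
\item[(iii)] For these four values of $q$ and $m\ge11$, the set $\mathcal S_c\AP_m(q)$ is empty.
\end{itemize}
\end{theorem}

\begin{theorem}[Non-central symmetric case]\label{NCS}
Let $m$ be even.
\begin{itemize}
\item[(i)] For $m\le6$, the set $\mathcal S_{nc}\AP_m(q)$ is infinite.
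\item[(ii)] The set $\mathcal S_{nc}\AP_8(q)$ is infinite exactly when $q\in\{2,\frac23,\frac25,\frac27\}$.
\item[(iii)] For these four values of $q$ and $m\ge10$, the set $\mathcal S_{nc}\AP_m(q)$ is empty.
\end{itemize}
\end{theorem}

The main difficulty lies in the eight emptiness statements, each of which concerns a curve of genus five. In \cite{GJ} they are proved in \texttt{Magma}, using covering collections, Mordell--Weil groups over quadratic fields and elliptic curve Chabauty. That method is developed further in \cite{GJcov} and by Stoll \cite{Stoll}. Bremner \cite{Bremner} gave a second proof for $q=1$, which also works over a quadratic field.

For these eight curves we stay over $\Q$ and use neither coverings nor Chabauty's method. Three of the four conditions on $d$ give an odd multiple of a point $Q$ on an elliptic curve of rank one. Up to sign, a non-trivial solution is $(1+2^nh)Q$ with $n\ge2$ and $h$ odd. Modulo a prime at which $2^nQ$ becomes a point $T$ of order two, this solution becomes $Q+T$. The fourth condition then says that a fixed rational number is a square modulo that prime. Quadratic reciprocity supplies a prime where it is not.

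This is an elliptic version of Cohn's argument for square Fibonacci numbers \cite{Cohn}. Characters evaluated along elliptic divisibility sequences are also used to produce primes, for a counting problem, by Bhakta, Loughran, Rydin Myerson and Nakahara \cite{BLRN}. The equations $1+\alpha t=\square$ and their elliptic curve are familiar from Diophantine tuples; see \cite[\S3]{Stoll}.

For the remaining statements we follow \cite{GJ} in using the theorems of Faltings and Mazur. Three short equations for torsion take the place of the factorizations and genus computations made there. No result of \cite{GJ} is assumed.

\section{Translation into square values}\label{translate}

The numbers $0,\pm1$ are $x$-coordinates on every $E_d$. For any other $x$, the equation of $E_d$ reads
$$y^{-2}=1+\alpha(x)t,\qquad \alpha(x)=\frac{x^2}{1-x^2},\quad t=1-d.$$
Let $r$ be the number of distinct values $|x|\ne0,1$ in a progression. The progression lies on $E_d$ if and only if $r$ numbers $1+\alpha_it$ are non-zero squares, where the $\alpha_i$ are distinct and non-zero. By rescaling $t$, we may multiply the $\alpha_i$ by a common factor.

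\subsection*{Three conditions}
Throughout, $\{i,j,k\}=\{1,2,3\}$. Put
$$\E:\ Y^2=f_1f_2f_3,\qquad f_i=X+\alpha_j\alpha_k,\qquad Q=(0,\alpha_1\alpha_2\alpha_3),$$
and let $T_i$ be the point of order two where $f_i=0$. The map
$$\delta=(f_1,f_2,f_3):\E(\Q)\longrightarrow(\Q^*/\Q^{*2})^3$$
is a homomorphism with kernel $2\E(\Q)$, where a vanishing entry is replaced by the product of the other two \cite[X.1.4]{Silverman}. The same holds over $\Q_p$.

Regard $t=X/(\alpha_1\alpha_2\alpha_3)$ as a function on $\E$. Then $f_i=f_i(Q)(1+\alpha_it)$. Hence the solutions of the three conditions are exactly the values
\begin{equation}\label{coset}
t(P),\qquad P\in Q+2\E(\Q),\quad 2P\ne O.
\end{equation}
We use the standard formulas
\begin{equation}\label{law}
f_i(2P)=\frac{(f_if_j+f_if_k-f_jf_k)^2}{4f_1f_2f_3},\qquad f_i(P+T_i)=\frac{\kappa_i}{f_i}.
\end{equation}
Here the right sides are evaluated at $P$, and $\kappa_i=(f_i-f_j)(f_i-f_k)$ is a constant. With $u_i=\alpha_j+\alpha_k-\alpha_i$, they give
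\begin{equation}\label{twoQ}
f_i(2Q)=\frac{u_i^2}4,\qquad t(Q+T_i)=-\frac{u_i}{\alpha_j\alpha_k}.
\end{equation}
We also set $\Phi_i(z_1,z_2,z_3)=z_i^2(z_j^2+z_k^2)-z_j^2z_k^2$ and $\Phi=(\Phi_1,\Phi_2,\Phi_3)$.

\begin{lemma}\label{torsion}
If $Q$ has finite order, then either some $u_i$ is $0$, or some $\Phi_i(u)$ is $0$, or
\begin{equation}\label{three}
u_1u_3+u_2(\varepsilon_1u_3+\varepsilon_3u_1)=0\quad\text{for some }\varepsilon_1,\varepsilon_3\in\{\pm1\}.
\end{equation}
Consequently $Q$ has infinite order if, modulo some prime $p\ne3$, the point $(\alpha_1:\alpha_2:\alpha_3)$ is $(1:1:1)$ or has exactly one non-zero coordinate.
\end{lemma}

\begin{proof}
The $2$-torsion of $\E$ is rational and $2Q\ne O$. By Mazur's theorem \cite{Mazur}, the order of $2Q$ is $2$, $4$ or $3$. By \eqref{law} and \eqref{twoQ}, the first two cases give $u_i=0$ and $\Phi_i(u)=0$. In the third, $f_2(4Q)=f_2(2Q)$ gives $\Phi_2(u)=\pm2u_2^2u_1u_3$. That is, $u_2^2(u_1\mp u_3)^2=u_1^2u_3^2$, which is \eqref{three}.

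Under the last hypothesis we can scale so that every $u_i\equiv\pm1\pmod p$. Then $\Phi_i(u)\equiv1$, and the left side of \eqref{three} is congruent to $\pm1$ or $\pm3$.
\end{proof}

We call a prime as in the lemma a \emph{witness}. Write $\nu$ for the $2$-adic valuation. The prime $2$ is a witness unless the least of the three $\nu(\alpha_i)$ occurs exactly twice.

\begin{lemma}\label{count}
A progression lies on infinitely many $E_d$ if $r\le2$, or if $r=3$ and $Q$ has infinite order. It lies on finitely many if $r\ge4$.
\end{lemma}

\begin{proof}
For $r=3$, take the odd multiples of $Q$ in \eqref{coset}. For $r\le2$, add further coefficients so that $2$ is a witness. Four equations $z_i^2=1+\alpha_it$ define a geometrically irreducible cover of the $t$-line of degree $16$, with ramification index $2$ above five points. Its genus is $5$, so Faltings' theorem \cite{Faltings} applies.
\end{proof}

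\subsection*{A fourth condition}
For the rest of this section, $\alpha_1,\alpha_2,\alpha_3,\beta$ are integers, and no prime $p>7$ divides any $\alpha_i$ or $\alpha_i-\alpha_j$. Put
$$c_i=1+\beta\, t(Q+T_i)=1-\frac{\beta u_i}{\alpha_j\alpha_k}.$$

\begin{proposition}\label{key}
Suppose that
\begin{itemize}
\item[(G)] $2Q$ has infinite order and generates $2\E(\Q)$;
\item[(N)] for each $n\ge2$ there are an index $i$ and a prime $p>7$ such that $2^nQ\equiv T_i\pmod p$ and $\leg{c_i}{p}=-1$.
\end{itemize}
If $1+\alpha_1t$, $1+\alpha_2t$, $1+\alpha_3t$ and $1+\beta t$ are non-zero rational squares, then $t=0$.
\end{proposition}

\begin{proof}
By \eqref{coset} and (G), $t=t(P)$ for an odd multiple $P$ of $Q$. If $t\ne0$, then $P\ne\pm Q$. After changing the sign of $P$ if necessary, $P=(1+2^nh)Q$ with $n\ge2$ and $h$ odd. For $i$ and $p$ as in (N), we have $P\equiv Q+T_i\pmod p$. So $1+\beta t\equiv c_i\pmod p$, and $1+\beta t$ is not a square.
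\end{proof}

To check (G) and (N), divide the $f_i$ by a common square so that $\E$ becomes
$$y^2=f_1f_2f_3,\qquad (f_1,f_2,f_3)=(x+DC,\ x+DA,\ x),\qquad A+B=C.$$
Here $A,B$ are coprime integers and $D$ is squarefree. In our eight cases $A,B,D$ are positive. For $O\ne R\in2\E(\Q)$, write $f_i(R)=(v_i/v_0)^2$ in lowest terms, with $v_0>0$ and $v_i\ge0$. Then
\begin{equation}\label{quadrics}
v_2^2-v_3^2=DAv_0^2,\qquad v_1^2-v_2^2=DBv_0^2.
\end{equation}
Each of $v_1,v_2,v_3$ is prime to $D$. Indeed, a prime dividing $D$ and one of them would divide all three, and its square would divide $D$. We write $v(R)=(v_0;v_1,v_2,v_3)$ and $w=v(2Q)$.

\subsection*{How to check (G)}
This is an ordinary $2$-descent. We have
\begin{equation}\label{deltaT}
\begin{gathered}
\delta(T_1)=(BC,-DB,-DC),\qquad \delta(T_2)=(DB,-AB,-DA),\\
\delta(T_3)=(DC,DA,AC).
\end{gathered}
\end{equation}
Represent $\delta(P)$ by squarefree integers $(d_1,d_2,d_3)$. As usual, their product is a square, and
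$$d_1>0,\qquad d_1\mid DBC,\qquad d_2\mid DAB,\qquad d_3\mid DAC.$$
We need two rules at an odd prime $p$.

\smallskip
\noindent\textbf{Rule 1.} \emph{If $p\mid D$, then $\delta(P)$ agrees over $\Q_p$ with exactly one of the four classes $\delta(O),\delta(T_1),\delta(T_2),\delta(T_3)$.}

Indeed, $\E(\Q_p)/2\E(\Q_p)$ has order $\#\E(\Q_p)[2]=4$, and each triple in \eqref{deltaT} has an entry of odd valuation. It follows that the image of $\delta$ has order $4\,\#\Delta_p$, where $\Delta_p$ is the subgroup in which all $d_i$ are non-zero squares modulo $p$.

\smallskip
\noindent\textbf{Rule 2.} \emph{Let $p\nmid D$ and $p\mid f_i-f_j$, and put $\gamma\equiv f_k(T_i)\equiv f_k(T_j)\pmod p$. Then $\leg{d_k}p$ equals $1$ or $\leg{\gamma}p$, and it equals $\leg\gamma p$ if $p\mid d_i$.}

To see this, choose the representative $P$ with $2P\ne O$. If $f_i(P)$ has positive valuation, then $f_k(P)\equiv\gamma$. Otherwise $f_j(P)/f_i(P)\equiv1$, so $f_k(P)$ is a $p$-adic square and $f_i(P)$ has even valuation.

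\smallskip
Call $R\in2\E(\Q)$ a \emph{candidate} if $2R\ne O$ and
$$v_0\mid w_0,\qquad v_1^2\mid BCw_1^2,\qquad v_2^2\mid ABw_2^2,\qquad v_3^2\mid ACw_3^2.$$
By \eqref{quadrics}, a candidate satisfies
$$v_1^2>DC,\qquad v_2^2>DA,\qquad \sqrt{A/C}<v_2/v_1<1.$$
The ratio $v_2/v_1$ determines $\pm R$.

\begin{lemma}\label{generator}
Assume that $\delta(Q),\delta(T_1),\delta(T_2)$ are independent and that $w_1^2\nmid BC$. If the image of $\delta$ has order at most $8$, and $\pm2Q$ are the only candidates, then \textup{(G)} holds.
\end{lemma}

\begin{proof}
By Mordell's theorem the rank is one. By independence, $2\E(\Q)$ has no point of order two. Recall that torsion points other than $O$ are integral, and that the denominator of $x(P)$ divides that of $x(hP)$ whenever $hP\ne O$ \cite[Ch.~II]{ST}. Note also that
$$f_i(R+T_i)=\kappa_iv_0^2/v_i^2,\qquad (\kappa_1,\kappa_2,\kappa_3)=D^2(BC,-AB,AC).$$
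A torsion point $R\ne O$ of $2\E(\Q)$ would thus be a candidate with $v_1^2\mid BC$, which is impossible. So $2\E(\Q)$ is infinite cyclic, say with generator $R$.

Write $2Q=hR$. By independence $h$ is odd, so $2Q+T_i=h(R+T_i)$. Comparing denominators shows that $R$ is a candidate.
\end{proof}

\subsection*{How to check (N)}
Assume (G). For $n\ge2$, put $v=v(2^{n-1}Q)$ and $F_i=\Phi_i(v_1,v_2,v_3)$. By \eqref{law}, the quadruple $v'=v(2^nQ)$ satisfies
\begin{equation}\label{double}
\frac{v_i'}{v_0'}=\frac{|F_i|}{F_0},\qquad F_0=2v_0v_1v_2v_3,\qquad F_i=v_i^4-\kappa_iv_0^4.
\end{equation}
Note that $F_1$ and $F_2$ are positive.

\begin{lemma}\label{dup}
The following hold for every $n\ge2$.
\begin{itemize}
\item[(a)] If a prime $p>7$ divides $F_i$, then $2^nQ\equiv T_i\pmod p$, and $f_j-f_i$ and $f_k-f_i$ are squares modulo $p$.
\item[(b)] If $M\mid\kappa_iw_0^4$ and $\gcd(w_i,M)=1$, then $F_i$ is the square of a unit modulo $M$.
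\item[(c)] Let $p\nmid 2D$ be a prime with $p^3\,\|\,f_i-f_j$ and $p\mid w_i$. Then $p\,\|\,v_i$ and $p\nmid v_0$, and $F_k/p^2$ is twice a non-zero square modulo $p$.
\item[(d)] Modulo a prime $\ell>7$, applying $\Phi$ to $(w_1,w_2,w_3)$ a total of $n-1$ times gives $(F_1,F_2,F_3)$, up to a common non-zero square factor.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $p$ divides one of $v_0,v_i$, it divides both. If it divides $v_j$ or $v_k$, then it divides two of $v_1,v_2,v_3$, and hence also $v_0$. Both are impossible. So $p\nmid F_0$ and $p\mid v_i'$, which gives the claims.

(b) We have $w_0\mid v_0$, so $F_i\equiv v_i^4\pmod M$. Since $v_i'\mid F_i$, coprimality to $M$ passes from $v_i$ to $v_i'$.

(c) Suppose $p\mid v_i$. By \eqref{quadrics}, $p\nmid v_0v_k$ and $p^3\,\|\,v_i^2-v_j^2$. Hence $p\,\|\,v_i$ and $p\,\|\,v_j$, and $F_k\equiv2v_i^2v_k^2\pmod{p^3}$. Moreover $p^2\,\|\,F_0$ and $p^3\mid F_i$, so $p\mid v_i'$ and the induction continues.

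(d) The map $\Phi$ is homogeneous of degree four and even in each variable. By the proof of (a), the factor cancelled in \eqref{double} is prime to $\ell$.
\end{proof}

When iterating $\Phi$ modulo $\ell$, we write $z\sim z'$ if two triples agree up to scaling and the signs of their entries. Once such a repetition occurs, the quadratic characters of the subsequent entries are periodic.

Finally, we use quadratic reciprocity in the following form. Let $N\equiv1\pmod4$ have either sign, and let $c>0$ be odd and prime to $N$. Then
$$\leg c{|N|}=\leg Nc,\qquad\text{and}\qquad \leg2{|N|}=1\ \text{ if }N\equiv1\pmod 8.$$
If a Jacobi symbol modulo $|N|$ is $-1$, then so is the Legendre symbol at some prime factor of $N$.

\section{Proof of Theorem \ref{NS}. Non-symmetric case}

The terms have distinct non-zero absolute values. So $r=m-1$ if a term is $\pm1$, and $r=m$ otherwise. Lemma \ref{count} proves (iii) and the necessity in (ii). It reduces the rest to the order of $Q$ when $r=3$.

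\subsection*{Four terms, one of them $\pm1$}
After negating or reversing the progression, the other three terms are $1+2hN/M$ for $h=1,2,e$. Here $e\in\{3,-1\}$, $M>0$ and $\gcd(M,N)=1$. The coefficients are proportional to
$$\frac{(M+2hN)^2}{h(M+hN)},\qquad h=1,2,e.$$
Suppose that $Q$ has finite order, so that there is no witness.

If $N$ is even, or if $2\,\|\,M$, the least $2$-adic valuation occurs only at $h=2$. If $MN$ is odd, it occurs only at the $h\in\{1,e\}$ with $4\mid M+hN$. If $8\mid M$, the three valuations are equal. Hence $4\,\|\,M$.

Any prime $p\ge5$ dividing $M$ or one of the $M+hN$ is a witness. So the pairwise coprime odd integers $M/4$, $M+N$ and $(M+2N)/2$ have no prime factor other than $3$, and two of them are $\pm1$. The second minus the third is twice the first. This forces $M=4$ and $N\in\{-1,-3,-5\}$. The condition on $M+eN$ leaves only $(e,N)=(3,-1)$ and $(-1,-5)$.

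In the first case the progression contains $0$. In the second, $\alpha=(49,81,48)$ up to scaling, and $u=(80,16,82)$. No $u_i$ vanishes, and the other equations of Lemma \ref{torsion} fail modulo $41$. This proves (ii).

\subsection*{Three terms, none of them $\pm1$}
Write the terms as $x_i=cn_i$, where $(n_1,n_2,n_3)=(1-\rho,1,1+\rho)$. Then $c\ne0$ and $\rho\ne0,\pm1,\pm2$.

The $f_i(Q)$ are proportional to $1/\alpha_i$, hence to $n_i^{-2}-c^2$. Over $\overline\Q$, the point $Q$ is therefore a point with abscissa $-c^2$ on $y^2=\prod(x+n_i^{-2})$. For fixed $\rho$, only finitely many $c$ give a point of order at most $8$. So it suffices to show that the equations of Lemma \ref{torsion} allow only finitely many $\rho$. Taking differences of the $f_i$ gives
\begin{equation}\label{cross}
(u_1^2-u_2^2:u_2^2-u_3^2:u_1^2-u_3^2)=\big((2-\rho)(1+\rho)^2:(2+\rho)(1-\rho)^2:4\big).
\end{equation}

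\smallskip
\noindent$\bullet$ \emph{$2Q$ has order $2$ or $4$.} We have $(u_j^2-u_i^2)/(u_k^2-u_i^2)=\sigma^2$, where $\sigma=u_j/u_k$ if $u_i=0$, and $\sigma=(u_j/u_k)^2$ if $\Phi_i(u)=0$. By the symmetry $\rho\mapsto-\rho$, we may take $(i,j,k)=(2,3,1)$ or $(3,2,1)$. Then \eqref{cross} gives, for some $\tau\in\Q$,
$$i=2:\ \ \rho=\tau+\frac1\tau,\ \ \sigma=\pm\frac{\tau^3+1}{\tau^3-1};\qquad\quad
i=3:\ \ \rho=\tau^2-2,\ \ \sigma=\pm\frac{\tau^3-3\tau}2 .$$
In each case below, one sign is absorbed by replacing $\tau$ with $1/\tau$ or $-\tau$ respectively.

If the order is $4$, then $\sigma$ and $1+\sigma=(u_j/u_i)^2$ are non-zero squares. For $i=2$, it follows that $\tau^6-1$ is a square. For $i=3$ we have $1+\sigma=(\tau+2)(\tau-1)^2/2$. So $\tau=2z^2-2$ with $z\in\Q$, and $\sigma=(z^2-1)(4z^4-8z^2+1)$ is a square. Both conditions define curves of genus two, and Faltings' theorem applies.

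If the order is $2$, then $\alpha_i=\alpha_j+\alpha_k$. This can be written as
$$(1-x_i^2)^2=(n_i^2/n_j^2-1)(n_i^2/n_k^2-1).$$
For $i=2$ and $i=3$ respectively, we obtain
$$x_2^2=\frac{\tau^2+2}{\tau^4+\tau^2+1},\qquad x_3^2=\frac{(\tau+1)^2(2\tau-3)}{\tau^2-3}.$$
The first curve has genus two. With $\xi=2\tau-3$, the second is birational to $\eta^2=\xi(\xi^2+6\xi-3)$. This is $2$-isogenous to $\eta^2=\xi(\xi^2-12\xi+48)=(\xi-4)^3+64$, that is, to $y^2=x^3+1$. The last curve has finitely many rational points, by a classical theorem of Euler \cite{Euler}.

\smallskip
\noindent$\bullet$ \emph{$2Q$ has order $3$.} Fix the signs in \eqref{three}. With $\tau=-1-2\varepsilon_1u_2/u_1$, we have
$$(u_1:u_2:u_3)=\big(2\varepsilon_1(1-\tau):\tau^2-1:2\varepsilon_3(1+\tau)\big).$$
By \eqref{cross}, $(\rho,\tau)$ lies on the curve $Z$ given by either of the equivalent equations
$$(\rho-1)^2(\rho+2)=\frac{(1+\tau)^3(3-\tau)}{4\tau},\qquad (\rho+1)^2(\rho-2)=\frac{(1-\tau)^3(3+\tau)}{4\tau}.$$
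This triple cover of the $\tau$-line is totally ramified over $0$ and ramified over $\pm1,\pm3$. Hence $Z$ is geometrically irreducible, of genus at least one. Computing $f_2(Q)/(f_1-f_3)$ in two ways gives
$$c^2=\varphi(\rho,\tau):=1-\frac{4\rho\,(u_1+u_2)(u_2+u_3)}{(1-\rho^2)^2(u_1^2-u_3^2)}.$$
We claim that $\varphi$ has a simple zero on the smooth model of $Z$. The double cover $c^2=\varphi$ is then ramified, so it has genus at least two, and Faltings' theorem completes the proof.

To prove the claim, treat $s=c^2$ as a complex variable and take $\alpha_i=n_i^2/(1-sn_i^2)$. At $s=0$ we have $u=(1+4\rho,\,1+2\rho^2,\,1-4\rho)$, and the left side of \eqref{three} is one of
$$3-12\rho^2,\qquad -1-20\rho^2,\qquad 1-16\rho^2\pm8\rho(1+2\rho^2).$$
Each has a simple root $\rho_0\ne0,\pm1$. No $u_i$ vanishes at $\rho_0$, since \eqref{three} would force a second one to vanish. The implicit function theorem now gives a holomorphic map $s\mapsto(\rho(s),\tau(s))$ from a disc about $0$ to $Z$, with $\varphi(\rho(s),\tau(s))=s$. This proves the claim, and hence (i). \qed

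\section{Proof of Theorem \ref{CS}. Central symmetric case}

We will use the values
\begin{equation}\label{nu}
\nu(\alpha(x))\ \begin{cases}
=2\nu(x)&\text{if }\nu(x)>0,\\
=0&\text{if }\nu(x)<0,\\
=-3&\text{if }x\equiv\pm3\pmod8,\\
\le-4&\text{if }x\equiv\pm1\pmod8.
\end{cases}
\end{equation}

For (i), it is enough to find a witness for $x=q,2q,3q$ when none of these is $1$. If $\nu(q)\le0$, then $2$ is a witness by \eqref{nu}. Otherwise write $q=M/N$ in lowest terms, with $M,N>0$ and $M$ even. Then $\alpha(hq)=h^2M^2/(N^2-h^2M^2)$, so any prime $p\ge5$ dividing $(N-M)N(N+M)$ is a witness. If there is no such prime, two of these three pairwise coprime odd factors are $\pm1$. Then $q=2$, and $7$ is a witness.

For (ii), we have $r=4$ unless $q\in\{1,\frac12,\frac13,\frac14\}$. For these values $r=3$, and the coefficients are proportional to
$$(160,135,128),\quad(-35,189,140),\quad(-70,-448,1280),\quad(21,105,405).$$
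The primes $2,5,2,2$ are witnesses, respectively.

For (iii) we apply Proposition \ref{key}, whose conclusion $t=0$ is the excluded value $d=1$. The first table lists four terms $x$ of the progression and their rescaled coefficients $\alpha(x)$. The second gives the resulting data on $\E$.
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
q&x&(\alpha_1,\alpha_2,\alpha_3;\beta)&c_i\\\hline
1&5,3,2;4&(125,135,160;128)&c_1=-1/135\\
1/2&\frac12,2,\frac52;\frac32&(-35,140,125;189)&c_3=8/35\\
1/3&\frac23,\frac43,\frac53;\frac13&(-448,1280,875;-70)&c_1=\frac{27\cdot13\cdot53}{16000},\ c_2=\frac{6453}{5600}\\
1/4&\frac54,\frac34,\frac12;\frac14&(-875,405,105;21)&c_1=128/405\\\hline
\end{array}
$$
$$
\begin{array}{|c|c|c|c|c|}\hline
q&(A,B,C)&D&w&\delta(Q)\\\hline
1&(125,64,189)&1&(1;17,15,10)&(6,2,3)\\
1/2&(3,125,128)&7&(1;30,5,2)&(7,-7,-1)\\
1/3&(3,25,28)&105&(48;2603,853,43)&(7,-5,-35)\\
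1/4&(125,64,189)&21&(4;277,235,115)&(21,-3,-7)\\\hline
\end{array}
$$
}
The two opening assumptions of Lemma \ref{generator} can be read off from the second table and \eqref{deltaT}. In each case it remains to bound the image of $\delta$, to find the candidates, and to check (N).

\subsection*{The case $q=1$}
\emph{Descent.} There are at most eight values of $d_2$, since $d_2\mid10$. If $d_2=1$, then $d_1=d_3$ is a positive divisor of $21$. As $\gamma=125$ is a non-residue modulo $3$ and $7$, Rule 2 gives $d_1=1$. So the image has order at most $8$.

\emph{Candidates.} We have $v_0=1$, $v_1^2-v_2^2=64$ and $v_2^2>125$. Hence $(v_1,v_2)=(17,15)$.

\emph{Condition} (N). Put $N=F_1/25>0$. By Lemma \ref{dup}(b) and (c), $N$ is the square of a unit modulo $168$ and a non-residue modulo $5$. Thus
$$\leg{-15}N=\leg N3\leg N5=-1.$$
Since $c_1$ is $-15$ times a square, Lemma \ref{dup}(a) gives (N). This already answers Moody's question.

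\subsection*{The case $q=1/2$}
\emph{Descent.} In $\Delta_7$, Rule 2 at $5$ (with $\gamma=-21$) makes $d_3\mid6$ a square modulo $35$. So $d_3\in\{1,-6\}$. Also $d_1\in\{1,2\}$ and $d_2$ is odd, so $d_3$ determines $d_1$. Hence $\#\Delta_7\le2$.

\emph{Candidates.} Here $v_0=1$ and $v_2^2-v_3^2=21$, so $(v_2,v_3)=(5,2)$ or $(11,10)$. The second would give $v_1^2=996$.

\emph{Condition} (N). Suppose $2\,\|\,v_3$, as holds for $w$. Then \eqref{quadrics} shows that $v_0v_2$ is odd and $2\,\|\,v_1$, so $8\,\|\,F_0$. Moreover
$$F_3/16=(v_3/2)^4-1176v_0^4\equiv1\pmod8.$$
So $2\,\|\,v_3'$, and this congruence holds for all $n$. By Lemma \ref{dup}(b) and (c), $N=F_3/400$ is then the square of a unit modulo $168$ and a non-residue modulo $5$. Hence $\leg{70}{|N|}=\leg N{35}=-1$. Since $c_3$ is $70$ times a square, (N) follows.

\subsection*{The case $q=1/3$}
\emph{Descent.} In $\Delta_3$ we have $d_1\in\{1,7,10,70\}$ and $d_2\in\{1,7,-5,-35\}$. The first entries of the $\delta(T_i)$ are $7,105,15$. Rule 1 at $7$ therefore gives $d_1\in\{1,7\}$. None of $7,105,15$ is a square in $\Q_5$, so Rule 1 at $5$ shows that $d_1=1$ forces $d_2=1$. Hence $\#\Delta_3\le2$.

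\emph{Candidates.} Since $v_2$ is prime to $D$, it divides the prime $853$, and so equals it. Also $v_1\mid2\cdot19\cdot137$ and $853<v_1<2607$. Thus $v_1=2603$.

\emph{Condition} (N). Iterating $\Phi$ from $w$ gives
\begin{align*}
\bmod 13:&\quad(3,8,4)\to(8,0,7)\to(3,10,3)\to(3,3,3)\sim(3,10,3),\\
\bmod 53:&\quad(6,5,43)\to(39,12,6)\to(45,11,22)\to(31,34,17)\sim(39,12,6).
\end{align*}
For $n=2$, the prime $13$ divides $F_2$, and $c_2\equiv11$ is a non-residue modulo $13$.

For $n\ge3$, Lemma \ref{dup}(d) shows that $N=F_1$ is a residue modulo $13$ and a non-residue modulo $53$. By Lemma \ref{dup}(b), it is the square of a unit modulo $840$. Hence $\leg{30\cdot13\cdot53}N=-1$, which gives (N) with $i=1$.

\subsection*{The case $q=1/4$}
\emph{Descent.} In $\Delta_7$, Rule 2 at $5$ (with $\gamma=63^2$) makes $d_1\mid6$ a square modulo $35$. So $d_1=1$ and $d_2=d_3\in\{1,15,-3,-5\}$. The value $-3$ would give integers $z_0,\dots,z_3$, not all even, with
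$$z_3^2-z_2^2=875z_0^2,\qquad z_1^2+3z_3^2=3969z_0^2.$$
Work modulo $8$. If $z_0$ is odd, then $z_3^2\equiv4$ and $z_1^2\equiv5$, which is impossible. If $z_0$ is even, then $z_1,z_2,z_3$ are odd, and the equations give both $z_0^2\equiv0$ and $z_0^2\equiv4$. So the group $\Delta_7$ has order at most $2$.

\emph{Candidates.} From $v_1\mid8\cdot277$ and $v_1>63$ we get $v_1=2^e\cdot277$ with $0\le e\le3$. The only divisor $v_2$ of $40\cdot235$ with $0.8<v_2/v_1<1$ is $2^e\cdot235$. So $v_2/v_1=w_2/w_1$.

\emph{Condition} (N). As for $q=1$, the integer $N=F_1/25$ is the square of a unit modulo $168$ and a non-residue modulo $5$. Hence $\leg{10}N=-1$, and $c_1$ is $10$ times a square. \qed

\section{Proof of Theorem \ref{NCS}. Non-central symmetric case}

For (i), put $h=q/2$ and suppose that none of $h,3h,5h$ is $1$. We check with \eqref{nu} that $2$ is a witness. If $\nu(h)\ne0$, the three valuations are equal. If $h\equiv\pm1\pmod8$, the least occurs only at $x=h$. If $h\equiv\pm3\pmod8$, then $1-9h^2$ and $1-25h^2$ are divisible by $16$ and differ by $16h^2$. Their valuations are therefore distinct, and again the least valuation occurs once.

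For (ii), we have $r=4$ unless $q\in\{2,\frac23,\frac25,\frac27\}$. For these values $r=3$, and the coefficients are proportional to
$$(270,250,245),\quad(-10,125,98),\quad(-14,-189,686),\quad(10,108,500).$$
In each case $2$ is a witness.

For (iii) we proceed as in the previous section, with one change of variable when $q=2/5$. There the terms $\frac15,\frac95,\frac75,\frac35$ make
$$1-14s,\qquad1+486s,\qquad1+686s,\qquad1-189s$$
non-zero squares, where $s=(d-1)/336$. Divide the first three, and the number $1$, by the last. With $t=s/(1-189s)$, this gives the row marked $*$.
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
q&x&(\alpha_1,\alpha_2,\alpha_3;\beta)&c_i\\\hline
2&9,5,3;7&(243,250,270;245)&c_2=235/13122\\
2/3&3,\frac73,\frac53;\frac13&(90,98,125;-10)&c_3=15/14\\
2/5&*&(175,675,875;189)&c_2=94/175,\ c_3=26/25\\
2/7&\frac97,\frac57,\frac37;\frac17&(-1215,500,108;10)&c_2=11515/13122\\\hline
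\end{array}
$$
$$
\begin{array}{|c|c|c|c|c|}\hline
q&(A,B,C)&D&w&\delta(Q)\\\hline
2&(18,7,25)&30&(6;277,263,223)&(3,10,30)\\
2/3&(243,100,343)&10&(2;133,117,63)&(10,2,5)\\
2/5&(2,25,27)&7&(4;55,15,1)&(105,5,21)\\
2/7&(18,7,25)&15&(84;1823,1607,823)&(15,-5,-3)\\\hline
\end{array}
$$
}
Again the two opening assumptions of Lemma \ref{generator} can be read off from the table.

\subsection*{The cases $q=2$ and $q=2/7$}
\emph{Descent.} In $\Delta_3$ we have $d_1\in\{1,7,10,70\}$ and $d_3\in\{1,-2,-5,10\}$. For $q=2$, Rule 1 at $5$ leaves
$$(d_1,d_3)=(1,1),\ (7,-5),\ (10,10),\ (70,-2).$$
Rule 2 at $7$ (with $\gamma=-540$) excludes the second pair. For $q=2/7$, the entry $d_1$ is odd, and Rule 1 at $5$ shows that $d_1=1$ forces $d_3=1$. In both cases $\#\Delta_3\le2$.

\emph{Candidates.} Since $v_1,v_2$ are prime to $D$, they divide the primes $w_1,w_2$ respectively. They exceed $1$, so they equal $w_1,w_2$.

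\emph{Condition} (N). Modulo $47$, both cases have $(w_1,w_2,w_3)\sim(6,4,5)$, and
$$(6,4,5)\to(42,29,19)\to(36,43,13)\to(35,30,20)\sim(36,43,13).$$
The middle entries $29,43,30$ are non-residues, so $N=F_2$ is a non-residue modulo $47$ for all $n$. By Lemma \ref{dup}(b), it is the square of a unit modulo $840$. Hence $\leg{470}N=-1$. In both cases $c_2$ is $470$ times a square.

\subsection*{The case $q=2/3$}
\emph{Descent.} In $\Delta_5$, apply Rule 2 at $3$ (with $\gamma=3430$) and at $7$ (with $\gamma=2430$). Then $d_1\mid14$ is a square modulo $15$, and $d_2\mid6$ is a square modulo $35$. So $d_1=1$ and $d_2\in\{1,-6\}$.

\emph{Candidates.} From $v_1\mid7^2\cdot19$ and $v_1^2>3430$ we get $v_1\in\{133,931\}$. Together with $v_2\mid3^4\cdot13$ and $0.8<v_2/v_1<1$, this gives $(v_1,v_2)=(133,117)$.

\emph{Condition} (N). By Lemma \ref{dup}(c), $7\mid v_3$ and $7\nmid v_0$. Hence
$$N=-F_3/343=24300v_0^4-v_3^4/343\equiv3v_0^4\pmod7$$
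is a non-residue. By Lemma \ref{dup}(b) with $M=20$, we have $N\equiv1\pmod4$ and $5\nmid N$. So $\leg7{|N|}=-1$, and some prime $p\mid N$ has $\leg7p=-1$. This also excludes $p=3$, so $p>7$. By Lemma \ref{dup}(a), $DA=30\cdot9^2$ is a square modulo $p$. Since $c_3$ is $7\cdot30$ times a square, $\leg{c_3}p=-1$.

\subsection*{The case $q=2/5$}
\emph{Descent.} In $\Delta_7$, Rule 2 at $5$ (with $\gamma=-14$) gives $d_3\in\{1,-6\}$. Also $d_1\in\{1,15\}$ and $3\nmid d_2$, so $d_3$ determines $d_1$.

\emph{Candidates.} We have $v_3\in\{1,3\}$ and $v_0\in\{1,2,4\}$. The number $v_3^2+14v_0^2$ is a square only for $(v_3,v_0)=(1,4)$.

\emph{Condition} (N). Iterating $\Phi$ from $w$ gives
\begin{align*}
\bmod 47:&\quad(8,15,1)\to(45,38,36)\to(31,6,44)\to(10,45,39)\sim(45,38,36),\\
\bmod 13:&\quad(3,2,1)\to(2,5,3)\to(2,3,5)\sim(3,2,1).
\end{align*}
Thus $F_2$ is a non-residue modulo $47$ for even $n$, and $F_3$ is a non-residue modulo $13$ for odd $n$. By Lemma \ref{dup}(b), $F_2$ and $F_3$ are squares of units modulo $56$ and $168$ respectively.

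For even $n$, some prime $p\mid F_2$ therefore has $\leg{94}p=-1$. Since $94$ is a square modulo $15$, we have $p>7$. By Lemma \ref{dup}(a), $DB=175$ is a square modulo $p$, so $\leg{c_2}p=-1$.

For odd $n$, some prime $p\mid F_3$ has $\leg{26}p=-1$. Since $26$ is a square modulo $5$, we have $p>7$, and $\leg{c_3}p=-1$. This proves (N) in the last case. \qed

\end{document}
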